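\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sk}{\mathfrak S_k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ii}{\mathrm i}
\newcommand{\git}{/\!/}
\newcommand{\Gh}{\widehat\Gamma}

\title{Point configurations, quivers, and Gamma conjecture I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the moduli space of $n$ ordered points in $\PP^{k-1}$, where $k$ and $n$ are coprime and $2\le k\le n-2$. We prove that the Fano manifold $X$ satisfies Conjecture $\cO$ and Gamma conjecture I of Galkin, Golyshev and Iritani. The spectral radius of quantum multiplication by $c_1(X)$ is $n\sin(\pi k/n)/\sin(\pi/n)$. Abelianization of quiver moduli describes the eigenvalues by pairs of polynomials in one variable. The main step is a sharp inequality for such pairs, which we obtain from potential theory.
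\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conjecture $\cO$ and Gamma conjecture I}
Let $k$ and $n$ be coprime integers with $2\le k\le n-2$, and let
\[X=X_{k,n}=(\PP^{k-1})^n\git PGL_k\]
be the quotient for the symmetric linearization. It parametrizes ordered configurations of $n$ lines in $\C^k$ such that, for $0<l<k$, every subspace of dimension $l$ contains fewer than $nl/k$ of the lines. It is a Fano manifold of dimension $(k-1)(n-k-1)$, see \cite{FRS}. For $k=2$ it is the space of equilateral $n$-gons in $\R^3$.

For a Fano manifold $Z$, we denote by $\star_\tau$ the small quantum product at $\tau\in H^2(Z,\C)$, and by $T$ the spectral radius of $c_1(Z)\star_0$ on the even cohomology. Galkin, Golyshev and Iritani \cite{GGI} made two predictions about this operator.

\emph{Conjecture $\cO$} says that $T$ is an eigenvalue of multiplicity one, and that every eigenvalue of modulus $T$ is $T$ times a root of unity whose order divides the Fano index.

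The second prediction concerns the equation
\begin{equation}\label{eq:qde}
z\frac{ds}{dz}-\frac1z\,c_1(Z)\star_0s+\mu s=0,
\end{equation}
where $\mu$ acts on $H^{2p}(Z)$ by $p-\frac12\dim Z$. Its solutions are canonically indexed by cohomology classes, as we recall in Section \ref{ss:qh}. Let $s_Z(z)$ be the solution indexed by the Gamma class $\Gh_Z=\prod_i\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of the tangent bundle. If Conjecture $\cO$ holds, then the solutions for which $e^{T/z}s(z)$ grows at most like a power of $1/z$ as $z\to0^+$ form a line. \emph{Gamma conjecture I} says that $s_Z$ spans this line \cite[Section 3]{GGI}.

In this paper we prove both conjectures for all the spaces $X_{k,n}$. Put
\[T_{k,n}=n\,\frac{\sin(\pi k/n)}{\sin(\pi/n)}.\]

\begin{thm}\label{thm:main}
Let $k$ and $n$ be coprime with $2\le k\le n-2$, and let $X=X_{k,n}$.
\begin{enumerate}
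\item The number $T_{k,n}$ is an eigenvalue of $c_1(X)\star_0$ of algebraic multiplicity one. Every other eigenvalue has strictly smaller modulus.
\item We have $\|s_X(z)\|=O(z^{-N}e^{-T_{k,n}/z})$ as $z\to0^+$, for some $N$.
\end{enumerate}
Hence $X$ satisfies Conjecture $\cO$ and Gamma conjecture I.
\end{thm}

\begin{rmk}
The two conjectures are known for Grassmannians \cite{GGI}, for flag varieties \cite{CL,Ch}, for Fano threefolds of Picard rank one \cite{GZ}, for Fano complete intersections in projective space \cite{GI,SS,Ke}, and for del Pezzo surfaces \cite{HKLY}. See also \cite{HKLS} for Milnor hypersurfaces. To our knowledge, the only case of Theorem \ref{thm:main} known before is the quintic del Pezzo surface $X_{2,5}\simeq X_{3,5}$. We do not treat Gamma conjecture II.
\end{rmk}

\begin{rmk}
Neither conjecture holds for all Fano manifolds: Galkin, Hu, Iritani, Ke, Li and Su \cite{GHIKLS} found toric counterexamples. In these examples the positive critical point of the mirror does not have the critical value of largest modulus. So a mirror description is not enough, and one has to bound all the complex critical values. For flag varieties the bound comes from the Perron--Frobenius theorem in the Schubert basis \cite{CL}. We know of no basis with this positivity for $X_{k,n}$, and we use Theorem \ref{thm:ineq} below instead.
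\end{rmk}

Let $J_X(\tau,z)$ be the small $J$-function of $X$, and let $J_X^0$ be its component in $H^0(X)=\C$.

\begin{cor}\label{cor:limit}
For $X=X_{k,n}$ we have
\[\Gh_X=\lim_{t\to+\infty}\frac{J_X(c_1(X)\log t,1)}{J^0_X(c_1(X)\log t,1)}.\]
Moreover $T>\dim X+1$, in agreement with the lower bound conjectured by Galkin \cite{Ga}.
\end{cor}

\subsection{Duality}\label{ss:dual}
Consider the quiver with $n$ sources, one sink, and one arrow from each source to the sink. Then $X$ is its moduli space of stable representations \cite{Kin} of dimension $1$ at the sources and $k$ at the sink. The reflection functor at the sink, followed by linear duality, gives an isomorphism
\[X_{k,n}\simeq X_{n-k,n}.\]
This is the classical association of point sets \cite{DO}; for its quiver form see \cite{RW} and \cite[Section 3.3]{BW}. Since $T_{k,n}=T_{n-k,n}$, it is enough to prove Theorem \ref{thm:main} when $2k<n$. In that case the angles
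\begin{equation}\label{eq:phi}
\phi_j=\frac{\pi(k+1-2j)}{n},\qquad 1\le j\le k,
\end{equation}
all lie in $(-\pi/2,\pi/2)$. Note that $n\sum_je^{\ii\phi_j}=n\sum_j\cos\phi_j=T_{k,n}$.

\subsection{Abelianization}
If we split the sink into $k$ sinks of dimension one, we obtain a toric Fano manifold $Y$ with an action of the symmetric group $\Sk$. By Ellingsrud and Str{\o}mme \cite{ES}, there is an isomorphism $\iota$ from $H^*(X)$ onto the anti-invariant part $H^*(Y)^-$ of $H^*(Y)$. In Section \ref{sec:ab} we define a purely imaginary class $\tau_0\in H^2(Y)$ and prove the following.

\begin{thm}\label{thm:ab}
For every $\gamma\in H^*(X)$, we have $\iota(c_1(X)\star_0\gamma)=c_1(Y)\star_{\tau_0}\iota(\gamma)$.
\end{thm}

This is an instance of the abelian/non-abelian correspondence conjectured in \cite{BCK,CKS}. We deduce it from Webb's formula for $I$-functions \cite{We} and from quasimap wall-crossing \cite{CK,Zh}.

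\subsection{An inequality for polynomials}
By Theorem \ref{thm:ab} and toric mirror symmetry, every eigenvalue of $c_1(X)\star_0$ is a number $u$ of the kind that occurs in the next statement. Here $k$ and $n$ need not be coprime.

\begin{thm}\label{thm:ineq}
Let $0<k<n$, let $P(t)=\prod_{a=1}^n(t-x_a)$ and $Q(t)=\prod_{j=1}^k(t-y_j)$ be complex polynomials, and let $|c|=1$. Assume that $Q$ divides $P-c$ and that $|Q(x_a)|=1$ for all $a$. Then
\[u=\sum_{a=1}^n\sum_{j=1}^k(y_j-x_a)\qquad\text{satisfies}\qquad |u|\le T_{k,n}.\]
Equality holds if and only if all the $x_a$ coincide and the $y_j$ are $k$ consecutive vertices of the regular $n$-gon $\{P=c\}$.
\end{thm}

\begin{rmk}
When $P=t^n$, this is the elementary estimate for sums of roots of unity that gives Conjecture $\cO$ for the Grassmannian. In general we cannot solve for the pairs $(P,Q)$. We study instead the $n$ values of $|Q|$ on the fibers of $P$. The hypotheses make the regulator form of $(P,Q)$ exact, a condition studied in connection with Mahler measures by Guilloux and March\'e \cite{GM}. Exactness forces consecutive values to meet over every circle centered at $0$, with finitely many possible exceptions. We turn these meetings into linear inequalities by the Mellin transform argument used in the classical $\cos\pi\rho$ theorem \cite{GO}.
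\end{rmk}

\subsection{Organization of the paper}
In Section \ref{sec:ab}, we recall the results from Gromov--Witten theory that we need and prove Theorem \ref{thm:ab}. In Section \ref{sec:ineq}, which can be read on its own, we prove Theorem \ref{thm:ineq}. In Section \ref{sec:proof}, we prove Theorem \ref{thm:main} and Corollary \ref{cor:limit}. In Section \ref{sec:num}, we compute the whole spectrum for $k=2$.

\section{Abelian/non-abelian correspondence}\label{sec:ab}
In this section, we compare the quantum cohomology of $X$ with that of $Y$. Cohomology has complex coefficients, and a class in $H^{2p}$ is said to have degree $p$.

\subsection{Quantum cohomology}\label{ss:qh}
We use the conventions of \cite{Ir,GGI}. Let $Z$ be a Fano manifold with Poincar\'e pairing $(\cdot,\cdot)$. For $\tau\in H^2(Z)$, define operators $R_Z$ and $S_Z$ by
\[(R_Z(\tau,z)\gamma,\gamma')=(\gamma,\gamma')+\sum_{\beta\ne0}e^{\tau\cdot\beta}\Big\langle\gamma,\frac{\gamma'}{z-\psi}\Big\rangle_{0,2,\beta},\qquad S_Z(\tau,z)=e^{\tau/z}R_Z(\tau,z).\]
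They are invertible and holomorphic for $(\tau,z)\in H^2(Z)\times(\PP^1\setminus\{0\})$, and they equal the identity at $z=\infty$. For $\xi\in H^2(Z)$ we have
\begin{equation}\label{eq:S}
z\partial_\xi S_Z=S_Z\circ(\xi\star_\tau).
\end{equation}
The small $J$-function is $J_Z=S_Z1$. The solution of \eqref{eq:qde} indexed by $\gamma$ is $S_Z(0,z)^{-1}z^{-\mu}z^{c_1(Z)}\gamma$. We put
\[s_Z(\tau,z)=S_Z(\tau,z)^{-1}z^{-\mu}z^{c_1(Z)}\Gh_Z,\]
so that $s_Z(z)=s_Z(0,z)$. The quantum product and $R_Z$ are homogeneous if we set $\deg z=1$ and $\deg e^{\tau\cdot\beta}=c_1(Z)\cdot\beta$. The latter is positive for nonzero effective $\beta$.

\subsection{The abelian quotient}
Let $V$ be the space of $n\times k$ matrices $(m_{aj})$. The group $G=((\C^*)^n\times GL_k)/\C^*$ acts on $V$. Let $\TT$ be its diagonal torus, whose Weyl group is $\Sk$. For the character $\det V$ we have
\[X=V\git G,\qquad Y=V\git\TT.\]
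Both are moduli spaces of acyclic quivers. Since $k$ and $n$ are coprime, semistable points are stable and the groups act freely on them. So both quotients are smooth and projective. They are Fano because $\det V$ descends to the anticanonical bundle.

A matrix is $\TT$-stable if and only if
\begin{equation}\label{eq:stab}
k|A|<n|L|
\end{equation}
for all subsets $A\subset\{1,\dots,n\}$ and $L\subset\{1,\dots,k\}$, not both empty and not both full, such that $m_{aj}=0$ whenever $a\in A$ and $j\notin L$. A matrix with exactly one zero entry is stable, because $k<n(k-1)$. So $Y$ has $nk$ toric divisors $D_{aj}=\{m_{aj}=0\}$. Their classes can be written
\[D_{aj}=y_j-x_a,\qquad x_a,y_j\in H^2(Y),\qquad \textstyle\sum_ax_a=0,\]
and $\Sk$ permutes the $y_j$ and fixes the $x_a$. We put
\[\Delta=\prod_{i<j}(y_i-y_j),\qquad \tau_0=\pi\ii\sum_{i<j}(y_i-y_j)=\sum_{a,j}\ii\phi_jD_{aj}.\]

A polynomial $f(x,y)$ that is symmetric in $y$ defines a tautological class $f_X\in H^*(X)$. By \cite{ES}, see also \cite[Section 3]{CKS}, every class on $X$ has this form, and
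\[\iota\colon H^*(X)\to H^*(Y)^-,\qquad\iota(f_X)=\Delta f,\]
is a well-defined isomorphism. In particular $H^*(Y)^-$ vanishes in degrees less than $\binom k2$. We set $\fh=H^2(Y)^{\Sk}$ and use the same letter for an element of $\fh$ and its tautological class on $X$. The class $c_1(Y)=\sum D_{aj}$ corresponds to $c_1(X)$.

The class $\tau_0$ is $\Sk$-invariant modulo $2\pi\ii H^2(Y,\Z)$. Hence, for $\tau\in\fh$, the product $\star_{\tau+\tau_0}$ and the operator $R_Y(\tau+\tau_0,z)$ are $\Sk$-equivariant.

We use three facts that hold for every toric Fano manifold. Let $\Lambda$ be the lattice of integer $n\times k$ matrices with zero row and column sums. For $\tau=\sum\tau_{aj}D_{aj}$, put
\[W_\tau(\xi)=\sum_{a,j}e^{\tau_{aj}+\xi_{aj}},\qquad\xi\in\Lambda_\C/2\pi\ii\Lambda.\]
\begin{enumerate}
\item[(T1)] \cite{Gi} We have $J_Y=e^{\tau/z}\sum_{\beta}e^{\tau\cdot\beta}I_\beta$, where
\[I_\beta=\prod_{a,j}\frac{\prod_{m\le0}(D_{aj}+mz)}{\prod_{m\le D_{aj}\cdot\beta}(D_{aj}+mz)}.\]
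\item[(T2)] \cite{Ba,Gi} The ring $(H^*(Y),\star_\tau)$ is generated by the $D_{aj}$. It is isomorphic to the Jacobian ring of $W_\tau$, by $D_{aj}\mapsto e^{\tau_{aj}+\xi_{aj}}$.
\item[(T3)] \cite[Section 4]{Ir} For real $\tau_{aj}$ and $z>0$, and a suitably normalized Lebesgue measure,
\[z^{\dim Y/2}\,(1,s_Y(\tau,z))=\int_{\Lambda_\R}e^{-W_\tau(\xi)/z}\,d\xi.\]
\end{enumerate}
By (T2), the following relations hold in $(H^*(Y),\star_\tau)$, and their complex solutions with $\sum x_a=0$ are the points of its spectrum:
\begin{equation}\label{eq:bat}
\prod_j(y_j-x_a)=e^{\sum_j\tau_{aj}}\quad(1\le a\le n),\qquad\prod_a(y_j-x_a)=e^{\sum_a\tau_{aj}}\quad(1\le j\le k).
\end{equation}

\subsection{The $J$-function of $X$}
Webb's theorem \cite{We} applies because $G$ and $\TT$ act freely on their semistable loci. It says that, for $\tau\in\fh$, the small quasimap $I$-function of $X$ is given by
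\begin{equation}\label{eq:webb}
\iota(I_X(\tau,z))=e^{\tau/z}\sum_\beta e^{(\tau+\tau_0)\cdot\beta}\prod_{i<j}\big(y_i-y_j+z\,(y_i-y_j)\cdot\beta\big)\,I_\beta.
\end{equation}
The factor $e^{\tau_0\cdot\beta}=\pm1$ is the sign that comes from pairing each root with its negative. By homogeneity, $e^{-\tau/z}I_X=1+g(\tau)/z+O(z^{-2})$, where $g(\tau)$ is a scalar to which only classes with $c_1(Y)\cdot\beta=1$ contribute. The wall-crossing formula of Ciocan-Fontanine and Kim \cite{CK}, proved for all targets by Zhou \cite{Zh}, then gives $I_X=e^{g(\tau)/z}J_X$.

\begin{lem}\label{lem:J}
For $\tau\in\fh$ we have $\iota(J_X(\tau,z))=e^{\tau/z}R_Y(\tau+\tau_0,z)\Delta$.
\end{lem}

\begin{proof}
We first show that $g=0$. Let $c_1(Y)\cdot\beta=1$ and $I_\beta\ne0$, and write $D_{aj}\cdot\beta=d_j-b_a$ with integers $d_j$ and $b_a$. The class $I_\beta$ is divisible by the product of the $D_{aj}$ with $d_j<b_a$. So these divisors intersect, and some $\TT$-stable matrix vanishes at all these entries. For $s\in\Z$ put $A_s=\{a:b_a\ge s\}$ and $L_s=\{j:d_j\ge s\}$. Then
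\[1=c_1(Y)\cdot\beta=\sum_{s\in\Z}\big(n|L_s|-k|A_s|\big).\]
By \eqref{eq:stab}, a term is positive unless $A_s$ and $L_s$ are both empty or both full. So there is exactly one $s$ with a positive term, and all $b_a$ and $d_j$ lie in $\{s-1,s\}$.

Put $p=|A_s|$ and $l=|L_s|$, so that $nl-kp=1$. Then $0<l<k$. Also $p>l$, since otherwise $nl-kp\ge(n-k)l\ge2$. The term of $\beta$ in the sum \eqref{eq:webb} is divisible by the product of $p(k-l)$ classes $D_{aj}$ and $\binom k2-l(k-l)$ classes $y_i-y_j$. Hence it lies in degrees greater than $\binom k2$ and has no component along $\iota(1)=\Delta$. This proves $g=0$.

Thus $J_X=I_X$. By (T1) and \eqref{eq:S}, the right-hand side of \eqref{eq:webb} equals
\[e^{-\tau_0/z}\Big(\prod_{i<j}z\partial_{y_i-y_j}J_Y\Big)(\tau+\tau_0,z)=e^{\tau/z}R_Y(\tau+\tau_0,z)\,\omega,\]
where $\omega$ is the value at $\tau+\tau_0$ of $\prod_{i<j}(z\partial_{y_i-y_j}+(y_i-y_j)\star)1$. By homogeneity, $\omega-\Delta$ lies in cohomological degrees less than $\binom k2$. It is anti-invariant, because \eqref{eq:webb} is anti-invariant and $e^{\tau/z}R_Y(\tau+\tau_0,z)$ is equivariant. So $\omega=\Delta$.
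\end{proof}

\begin{lem}\label{lem:cyclic}
For generic $\tau\in\fh$, the space $H^*(Y)^-$ is generated by $\Delta$ under the operators $x_a\star_{\tau+\tau_0}$.
\end{lem}

\begin{proof}
We work in the ring $(H^*(Y),\star_{\tau+\tau_0})$, which is an equivariant quotient of $\C[x,y]$. The quantum product of the $y_i-y_j$ for $i<j$ equals $\Delta$, since the difference is anti-invariant of lower degree. So every anti-invariant element is the product of $\Delta$ with a polynomial that is symmetric in $y$. It remains to show that the coefficients of $F(t)=\prod_j(y_j-t)$ lie in the subalgebra generated by the $x_a$.

By \eqref{eq:bat}, $F(x_a)$ is a scalar $q_a$. For generic $\tau\in\fh$ these scalars are distinct. Since $x_a-x_b$ divides $q_a-q_b$, it is a unit for $a\neq b$. Its inverse is a polynomial in $x_a-x_b$, because the ring has finite dimension. As $n>k$, Lagrange interpolation now expresses the coefficients of $F$ as polynomials in the $x_a$.
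\end{proof}

\subsection{Proof of Theorem \ref{thm:ab}}
We prove the stronger statement
\begin{equation}\label{eq:SS}
\iota\circ S_X(\tau,z)=e^{\tau/z}R_Y(\tau+\tau_0,z)\circ\iota\qquad(\tau\in\fh).
\end{equation}
Consider the operators $S=\iota S_X\iota^{-1}$ and $\widetilde S=e^{\tau/z}R_Y(\tau+\tau_0,z)$ on $H^*(Y)^-$. Both satisfy an equation of the form \eqref{eq:S} along $\fh$, and $S\Delta=\widetilde S\Delta$ by Lemma \ref{lem:J}. Apply to this equality a monomial $m$ in the operators $z\partial_{x_a}$. We get
\[S\,C_m=\widetilde S\,\widetilde C_m,\]
where $C_m$ and $\widetilde C_m$ are vectors that depend polynomially on $z$, and $\widetilde C_m|_{z=0}=m(x\star_{\tau+\tau_0})\Delta$.

Fix a generic $\tau$. By Lemma \ref{lem:cyclic}, we can choose monomials for which the vectors $\widetilde C_m|_{z=0}$ form a basis. Let $C$ and $\widetilde C$ be the corresponding square matrices. Then $S^{-1}\widetilde S=C\widetilde C^{-1}$ is holomorphic at $z=0$. It is also holomorphic on $\PP^1\setminus\{0\}$ and equal to the identity at $\infty$. So $S=\widetilde S$, and by continuity \eqref{eq:SS} holds for all $\tau\in\fh$. Theorem \ref{thm:ab} follows by differentiating \eqref{eq:SS} at $\tau=0$ in the direction $c_1$. \qed

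\section{An inequality for polynomials}\label{sec:ineq}
In this section, we prove Theorem \ref{thm:ineq}. We fix $P$, $Q$, $c$ and $u$ as in its statement, and refer to \cite{Ra} for subharmonic functions.

\subsection{Potentials}
For $w\ne c$, let
\[h_1(w)\ge h_2(w)\ge\dots\ge h_n(w)\]
be the numbers $\log|Q(t)|$, where $t$ runs over the roots of $P(t)=w$ with multiplicity. The $h_l$ are finite and continuous on $\C\setminus\{c\}$. Since $P(y_j)=c$ and $|Q(x_a)|=1$, we have
\begin{equation}\label{eq:sum}
h_1(w)+\dots+h_n(w)=k\log|w-c|,\qquad h_l(0)=0.
\end{equation}
For $0\le l\le n$, put
\[e_l=\max(0,l+k-n),\qquad\kappa_l=\frac{lk}n-e_l,\qquad v_l(w)=h_1(w)+\dots+h_l(w)-e_l\log|w-c|.\]
Then $v_0=v_n=0$, and $v_l(0)=0$ for all $l$. Let $f_l(r)$ be the mean of $v_l$ on the circle $|w|=r$.

\begin{lem}\label{lem:pot}
For $0\le l\le n$ there is a positive measure $\nu_l$ on $\C\setminus\{0\}$, of mass $\kappa_l$, such that
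\begin{equation}\label{eq:pot}
v_l(w)=\int\log|w-\zeta|\,d\nu_l(\zeta).
\end{equation}
The moments $M_l(\lambda)=\int|\zeta|^\lambda\,d\nu_l(\zeta)$ are finite for $0<\lambda<1/n$, and
\begin{equation}\label{eq:res}
\lim_{\lambda\uparrow1/n}\Big(\frac1n-\lambda\Big)M_l(\lambda)=\frac{|u|}{\pi n^2}\sin\frac{\pi l}n.
\end{equation}
\end{lem}

\begin{proof}
Let $B(w)$ be the matrix of multiplication by $Q$ on $\C[t]/(P-w)$ in the basis $1,t,\dots,t^{n-1}$. Its entries are polynomials in $w$, and its eigenvalues are the values of $Q$ at the roots of $P-w$. Since $Q$ divides $P-c$, the cokernel of $B(c)$ is $\C[t]/(Q)$, which has dimension $k$. So after constant row operations, $k$ rows of $B(w)$ are divisible by $w-c$. Hence every $l\times l$ minor is divisible by $(w-c)^{e_l}$.

Thus $v_l$ is the logarithm of the spectral radius of the polynomial matrix $(w-c)^{-e_l}\bigwedge^lB(w)$. By Vesentini's theorem \cite[Section 6.4]{Ra}, it extends to a subharmonic function on $\C$. Let $\nu_l$ be its Riesz measure. Jensen's formula reads
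\begin{equation}\label{eq:jensen}
f_l(r)=\int_0^r\nu_l(\{|\zeta|<s\})\,\frac{ds}s.
\end{equation}
In particular $\nu_l$ has no atom at $0$.

Next, let $r=|w|$ tend to infinity. The roots of $P-w$ are $t=\omega+O(1)$, where $\omega$ runs over the $n$-th roots of $w$. For such a root,
\[\log|Q(t)|-\frac kn\log|P(t)|=-\operatorname{Re}\frac u{n\omega}+O(r^{-2/n}).\]
So $v_l(w)=\kappa_l\log r+o(1)$. The main terms on the right are the numbers $\frac{|u|}nr^{-1/n}\cos\theta$, where $\theta$ runs over $n$ equally spaced angles in $(-\pi,\pi]$. For all but finitely many values of $\arg w$, the $l$ largest are those with $|\theta|\le\pi l/n$. Averaging over $\arg w$ replaces their sum by $\frac n{2\pi}$ times an integral over this interval. Therefore
\begin{equation}\label{eq:N}
N_l(r):=f_l(r)-\kappa_l\log r=\frac{|u|}\pi\sin\Big(\frac{\pi l}n\Big)\,r^{-1/n}+O(r^{-2/n}).
\end{equation}
By \eqref{eq:jensen} and \eqref{eq:N}, the mass of $\nu_l$ is $\kappa_l$, and $N_l(r)=\int\log^+(|\zeta|/r)\,d\nu_l(\zeta)$ for all $r>0$.

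It follows that the right-hand side of \eqref{eq:pot} is a subharmonic function with Riesz measure $\nu_l$ and circular means $f_l(r)$. It is bounded above by $O(\log r)$ as $r\to\infty$, so the circular mean of its absolute value is also $O(\log r)$. The difference of the two sides of \eqref{eq:pot} is then harmonic, of logarithmic growth in the mean, and has zero circular means. So it vanishes.

Finally, $M_l(\lambda)=\lambda^2\int_0^\infty N_l(r)r^{\lambda-1}\,dr$ for $\lambda>0$, and $N_l(r)=O(|\log r|)$ as $r\to0$. So the assertions about $M_l$ follow from \eqref{eq:N}.
\end{proof}

\subsection{Crossing of sheets}

\begin{lem}\label{lem:cross}
Let $1\le l\le n-1$. Let $r>0$ be different from $1$ and from the moduli of the critical values of $P$. Then $h_l(w)=h_{l+1}(w)$ for some $w$ with $|w|=r$.
\end{lem}

\begin{proof}
On the complement of the roots of $PQ$, consider the form
\[\eta=\log|Q|\,d\arg P-\log|P|\,d\arg Q.\]
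It is closed, since $d\eta=\operatorname{Im}(d\log Q\wedge d\log P)=0$. Its period around $x_a$ is a multiple of $\log|Q(x_a)|=0$, and its period around $y_j$ is a multiple of $\log|c|=0$. So $\eta$ is exact.

Suppose that $h_l>h_{l+1}$ on the circle $|w|=r$. Then the same holds on $|w|=r'$ for all $r'$ near $r$. The set
\[\gamma=\{t:|P(t)|=r',\ \log|Q(t)|\ge h_l(P(t))\}\]
is then open and closed in the smooth compact curve $\{|P|=r'\}$. So it is a cycle, which we orient by $\arg P$. The equality $\int_\gamma\eta=0$ says that the mean of $h_1+\dots+h_l$ on $|w|=r'$ is
\[\frac{\log r'}{2\pi}\int_\gamma d\arg Q.\]
The mean of $\log|w-c|$ is $\log^+r'$. So $f_l(r')=b\log r'$ for an integer $b$, which does not depend on $r'$ by continuity. By \eqref{eq:jensen}, we have $0\le b\le\kappa_l$. Hence
\[f_l(r)\le\kappa_l\log^+r.\]

On the other hand, $h_l>h_{l+1}$ implies $h_1+\dots+h_l>\frac ln(h_1+\dots+h_n)$. By \eqref{eq:sum}, this gives $v_l(w)>\kappa_l\log|w-c|$ on $|w|=r$. So $f_l(r)>\kappa_l\log^+r$, a contradiction.
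\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}}
Let $1\le l\le n-1$. Put $\epsilon_l=1$ if $l=n-k$ and $\epsilon_l=0$ otherwise, so that $e_{l-1}+e_{l+1}-2e_l=\epsilon_l$. Let $\delta_c$ be the unit mass at $c$. The measure
\[\nu_l'=\nu_{l-1}+\nu_{l+1}+\epsilon_l\delta_c\]
has mass $2\kappa_l$. At a point $w$ given by Lemma \ref{lem:cross}, we have
\[2v_l(w)=v_{l-1}(w)+v_{l+1}(w)+\epsilon_l\log|w-c|.\]
We subtract $2\kappa_l\log|w|$ and use \eqref{eq:pot} to get
\[2\int\log|1-\zeta/w|\,d\nu_l(\zeta)=\int\log|1-\zeta/w|\,d\nu'_l(\zeta).\]
By the triangle inequality, it follows that for all but finitely many $r>0$,
\[\Phi_l(r):=\int\log\Big(1+\frac{|\zeta|}r\Big)\,d\nu'_l(\zeta)-2\int\log\Big|1-\frac{|\zeta|}r\Big|\,d\nu_l(\zeta)\ \ge\ 0.\]

For $s>0$ and $0<\lambda<1$, we have the absolutely convergent integrals
\[\int_0^\infty\log\Big(1+\frac sr\Big)r^{\lambda-1}dr=\frac{\pi s^\lambda}{\lambda\sin\pi\lambda},\qquad\int_0^\infty\log\Big|1-\frac sr\Big|\,r^{\lambda-1}dr=\frac{\pi s^\lambda\cos\pi\lambda}{\lambda\sin\pi\lambda}.\]
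So for $0<\lambda<1/n$, Fubini's theorem gives
\begin{equation}\label{eq:E}
\begin{split}
E_l(\lambda)&:=M_{l-1}(\lambda)+M_{l+1}(\lambda)+\epsilon_l-2\cos(\pi\lambda)M_l(\lambda)\\
&\phantom{:}=\frac{\lambda\sin\pi\lambda}\pi\int_0^\infty\Phi_l(r)\,r^{\lambda-1}dr\ \ge\ 0.
\end{split}
\end{equation}
Multiply by $\sin(\pi l/n)$ and sum over $l$. Since $M_0=M_n=0$, we obtain
\[\sum_{l=1}^{n-1}\sin\Big(\frac{\pi l}n\Big)E_l(\lambda)=\sin\frac{\pi k}n-2\Big(\cos\pi\lambda-\cos\frac\pi n\Big)\sum_{l=1}^{n-1}\sin\Big(\frac{\pi l}n\Big)M_l(\lambda).\]
Using \eqref{eq:res} and $\sum_l\sin^2(\pi l/n)=n/2$, we find
\begin{equation}\label{eq:limit}
\lim_{\lambda\uparrow1/n}\ \sum_{l=1}^{n-1}\sin\Big(\frac{\pi l}n\Big)E_l(\lambda)=\sin\frac{\pi k}n-\frac{|u|}n\sin\frac\pi n.
\end{equation}
The left-hand side is nonnegative. This proves $|u|\le T_{k,n}$.

Now assume that $|u|=T_{k,n}$. By \eqref{eq:limit}, each $E_l(\lambda)$ tends to $0$ as $\lambda\uparrow1/n$. By \eqref{eq:E} and Fatou's lemma, $\Phi_l=0$ almost everywhere. So $E_l(\lambda)=0$ for all $0<\lambda<1/n$. We multiply these equations by $\sin(\pi\lambda(n-l))$ and sum over $l$. All the moments except $M_1$ cancel, and we get
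\begin{equation}\label{eq:M1}
M_1(\lambda)=\frac{\sin(\pi k\lambda)}{\sin(\pi n\lambda)}\qquad(0<\lambda<1/n).
\end{equation}

Suppose that every root of $P$ has multiplicity at most $n-1$. As $w\to0$, the roots of $P-w$ are then within $O(|w|^{1/(n-1)})$ of the roots of $P$. So $v_1(w)=O(|w|^{1/(n-1)})$, and \eqref{eq:jensen} gives $\nu_1(\{|\zeta|<r\})=O(r^{1/(n-1)})$. Hence the integral defining $M_1$ is holomorphic on the strip
\[-\frac1{n-1}<\operatorname{Re}\lambda<\frac1n.\]
This is impossible, because the right-hand side of \eqref{eq:M1} has a pole at $\lambda=-1/n$.

Therefore $P=(t-x)^n$ for some $x$. The $y_j-x$ are $k$ distinct $n$-th roots of $c$, and their sum is $u/n$. Among all sets of $k$ such roots, the projection of the sum to the direction of $u$ can be maximal only for a set of consecutive roots. The sum of $k$ consecutive roots has modulus $T_{k,n}/n$. So $|u|=T_{k,n}$ forces the $y_j$ to be consecutive, and conversely consecutive roots give equality. \qed

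\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
In this section, we combine Theorems \ref{thm:ab} and \ref{thm:ineq}. By Section \ref{ss:dual}, we may assume that $2k<n$, so that $\cos\phi_j>0$ for all $j$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\mathcal A=(H^*(Y),\star_{\tau_0})$, and put $c=(-1)^{k-1}$. The relations \eqref{eq:bat} in $\mathcal A$ are
\begin{equation}\label{eq:bethe}
\prod_j(y_j-x_a)=1\quad(1\le a\le n),\qquad\prod_a(y_j-x_a)=c\quad(1\le j\le k).
\end{equation}
Write $\mathcal A=\prod_p\mathcal A_p$ as a product of local rings, where $p$ runs over the solutions of \eqref{eq:bethe} with $\sum x_a=0$. The only eigenvalue of $c_1(Y)$ on $\mathcal A_p$ is $u(p)=\sum_{a,j}(y_j-x_a)$. By Theorem \ref{thm:ab}, we have to study $c_1(Y)$ on the anti-invariant part of $\mathcal A$. This part is a direct sum indexed by the $\Sk$-orbits of solutions. As in the proof of Lemma \ref{lem:cyclic}, it is contained in the ideal generated by $\Delta$.

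Suppose that the orbit of $p$ contributes a nonzero summand. Then $\Delta\ne0$ in $\mathcal A_p$. Consider $P=\prod(t-x_a)$ and $Q=\prod(t-y_j)$ in $\mathcal A_p[t]$, and let $\sum_{i<k}r_it^i$ be the remainder of $P-c$ modulo $Q$. By \eqref{eq:bethe}, the remainder vanishes at $y_1,\dots,y_k$. Cramer's rule gives $\Delta r_i=0$ for all $i$. So no $r_i$ is a unit, and all of them vanish at $p$. Thus the complex polynomials $P$ and $Q$ defined by $p$ satisfy the hypotheses of Theorem \ref{thm:ineq}, and $|u(p)|\le T_{k,n}$.

If equality holds, then all $x_a$ are $0$, and after a permutation $y_j=\zeta e^{\ii\phi_j}$ with $\zeta^n=1$. The first equation of \eqref{eq:bethe} gives $\zeta^k=1$, so $\zeta=1$ because $k$ and $n$ are coprime. Hence $p$ lies in the orbit of
\[p_0:\qquad x_a=0,\qquad y_j=e^{\ii\phi_j}.\]

The point $p_0$ is a solution of \eqref{eq:bethe} with $u(p_0)=T_{k,n}$, and its orbit is free. The Hessian of $W_{\tau_0}$ at $p_0$ is the form $\sum_{a,j}e^{\ii\phi_j}\xi_{aj}^2$ on $\Lambda_\C$. Its real part is positive definite on $\Lambda_\R$, so it is nondegenerate and $\mathcal A_{p_0}=\C$. The orbit of $p_0$ therefore gives the regular representation of $\Sk$, whose anti-invariant part has dimension one.
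\end{proof}

For the second part, we antisymmetrize a solution for $Y$. This is the method used for Grassmannians in \cite{GGI,GI}.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Write $T=T_{k,n}$. For $z>0$, both sides of (T3) are holomorphic on the tube $|\operatorname{Im}\tau_{aj}|<\pi/2$. So (T3) holds near $\tau_0$, where $\tau_{aj}=\ii\phi_j$. For $\xi\in\Lambda_\R$ we have $\sum_a\xi_{aj}=0$, and the inequality of arithmetic and geometric means gives
\[\operatorname{Re}W_{\tau_0}(\xi)=\sum_j\cos\phi_j\sum_ae^{\xi_{aj}}\ \ge\ n\sum_j\cos\phi_j=T.\]
Hence, for $0<z\le1$,
\[|e^{-W_{\tau_0}/z}|\le e^{-T/z}\,e^{T-\operatorname{Re}W_{\tau_0}}.\]
The last factor is integrable on $\Lambda_\R$ against every polynomial in the $e^{\xi_{aj}}$. So if we apply any monomial in the operators $-z\partial_{D_{aj}}$ to $(1,s_Y(\tau,z))$ and set $\tau=\tau_0$, the result is $O(z^{-\dim Y/2}e^{-T/z})$.

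By \eqref{eq:S}, we have $-z\partial_\xi s_Y=\xi\star_\tau s_Y$ for $\xi\in H^2(Y)$. So for a monomial $m$, the result above is $(m(D)+\gamma_m,s_Y(\tau_0,z))$. Here $m(D)$ is the cup product, and by homogeneity $\gamma_m$ is a polynomial in $z$ whose coefficients are classes of lower degree. The classes $m(D)$ span $H^*(Y)$. By induction on the degree, we obtain
\begin{equation}\label{eq:decay}
\|s_Y(\tau_0,z)\|=O(z^{-\dim Y/2}e^{-T/z}).
\end{equation}

Since $e^{-\tau_0/z}z^{-\mu}=z^{-\mu}e^{-\tau_0}$, we can write
\[s_Y(\tau_0,z)=U(z)\big(e^{-\tau_0}\Gh_Y\big),\qquad U(z)=R_Y(\tau_0,z)^{-1}z^{-\mu}z^{c_1(Y)}.\]
The operator $U(z)$ is $\Sk$-equivariant. The map $\iota$ commutes with $\mu$, because $\dim Y-\dim X=2\binom k2$. So \eqref{eq:SS} gives
\[\iota(s_X(z))=U(z)\,\iota(\Gh_X).\]
The tangent bundle of $X$ is induced by the virtual representation $V-\operatorname{Lie}G$. Using $\Gamma(1+y)\Gamma(1-y)=\pi y/\sin\pi y$ and the Weyl denominator formula, we get
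\[\iota(\Gh_X)=\frac{\Delta\,\Gh_Y}{\prod_{i\ne j}\Gamma(1+y_i-y_j)}=\Gh_Y\prod_{i<j}\frac{\sin\pi(y_i-y_j)}\pi=(-2\pi\ii)^{-\binom k2}\sum_{\sigma\in\Sk}\operatorname{sgn}(\sigma)\,\sigma\big(e^{-\tau_0}\Gh_Y\big).\]
Thus $\iota(s_X(z))$ is a constant multiple of the antisymmetrization of $s_Y(\tau_0,z)$. The claim follows from \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
For a Fano manifold satisfying Conjecture $\cO$, Gamma conjecture I is equivalent to the limit formula \cite[Section 3.6]{GGI}. For the second assertion, $\sin\pi x\ge\pi x(1-x)$ on $[0,1]$ gives
\[T_{k,n}>\frac{n^2}\pi\sin\frac{\pi k}n\ge k(n-k)>(k-1)(n-k-1)+1.\qedhere\]
\end{proof}

\section{Numerical results}\label{sec:num}
In this section, we take $k=2$ and $n$ odd, and list all the eigenvalues of $c_1(X)\star_0$.

Let $E\subset\{1,\dots,n\}$ have $e<n/2$ elements, and put $m=n-2e$. Let $\zeta\ne\pm1$ satisfy $\zeta^m=(-1)^{e+1}$. Then
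\[(y_1-x_a,\ y_2-x_a)=\begin{cases}(\zeta,\zeta^{-1})&\text{if }a\notin E,\\(-\zeta^{-1},-\zeta)&\text{if }a\in E\end{cases}\]
defines a solution of \eqref{eq:bethe} with $u=m(\zeta+\zeta^{-1})$. Since $m$ is odd, $\zeta\ne-\zeta^{-1}$, so different pairs $(E,\zeta)$ give different solutions. The group $\mathfrak S_2$ acts freely on them by $\zeta\mapsto\zeta^{-1}$. We obtain
\[\sum_{e<n/2}\binom ne\frac{n-2e-1}2\]
free orbits, and each contributes at least one dimension to $H^*(Y)^-$. By Kirwan's computation \cite{Kir},
\[\sum_p\dim H^{2p}(X_{2,n})\,q^p=\sum_{e<n/2}\binom ne\frac{q^e-q^{n-1-e}}{1-q^2}.\]
So the number of these orbits equals $\dim H^*(X_{2,n})$, and they account for the whole spectrum. It consists of the numbers
\[(-1)^{e+1}\,2m\cos\frac{2\pi l}m,\qquad m=n-2e,\quad1\le l\le\frac{m-1}2,\]
each repeated $\binom ne$ times. The first cases are shown in Table \ref{tab}.

\begin{table}[htb]
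\caption{Eigenvalues of $c_1\star_0$ on $X_{2,n}$ to three decimals, with $T_{2,n}$ in bold}\label{tab}
\begin{tabular}{|c|c|c|l|}
\hline
$n$&$e$&multiplicity&eigenvalues\\\hline
$5$&$0$&$1$&$\mathbf{8.090},\ -3.090$\\
&$1$&$5$&$-3$\\\hline
$7$&$0$&$1$&$\mathbf{12.614},\ 3.115,\ -8.729$\\
&$1$&$7$&$3.090,\ -8.090$\\
&$2$&$21$&$3$\\\hline
$9$&$0$&$1$&$\mathbf{16.914},\ 9,\ -3.126,\ -13.789$\\
&$1$&$9$&$8.729,\ -3.115,\ -12.614$\\
&$2$&$36$&$8.090,\ -3.090$\\
&$3$&$84$&$-3$\\\hline
\end{tabular}
\end{table}

\end{document}
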